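\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\bN}{\partial\mathfrak{N}}
\newcommand{\IntN}{\mathrm{Int}(\mathfrak{N})}
\newcommand{\K}{\mathcal{K}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\Bh}{\widehat{B}}
\newcommand{\rhoh}{\hat{\rho}}
\newcommand{\Vol}{\mathrm{Vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

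\title{Carnot--Carath\'eodory Balls at Characteristic Boundary Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Street extended the scaling maps and volume estimates of Nagel, Stein, and Wainger to manifolds with boundary, under the hypothesis that the boundary is non-characteristic. We replace this hypothesis with necessary and sufficient conditions, for arbitrary H\"ormander vector fields with formal degrees. To each boundary point we attach a family of homogeneous polynomials on a free nilpotent group. The volume estimate holds exactly when each of them has a nonempty positivity set. It holds together with the equivalence of the intrinsic and ambient metrics exactly when these sets are also connected. Scaling maps which flatten the boundary exist exactly when none of the polynomials is critical at the identity. In step two the whole theory holds on every smooth domain; in step three even doubling can fail. We also characterize the smooth John, uniform, and non-tangentially accessible domains.
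\end{abstract}

\section{Introduction}

In \cite{Street}, Street showed that the quantitative theory of Carnot--Carath\'eodory balls due to Nagel, Stein, and Wainger \cite{NSW} remains true on a manifold with boundary, so long as one stays away from characteristic boundary points. His main theorem \cite[Theorem 5.5]{Street} provides each small ball with coordinates in which the ball has unit size, the boundary is a hyperplane, and the rescaled vector fields satisfy H\"ormander's condition uniformly. It includes a formula for the volume of the ball, up to constants, and it shows that distances change by at most a bounded factor when paths are allowed to leave the manifold. Our purpose is to find the exact hypotheses under which these conclusions hold. \textit{The hypotheses are defined in Section \ref{Sec::Defns}, and Section \ref{Sec::Global} gives their consequences for compact manifolds.} The main results are Theorems \ref{Thm::Scaling}, \ref{Thm::Volume}, and \ref{Thm::Metric}.

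Characteristic points are often unavoidable: every smoothly embedded sphere in the first Heisenberg group has one. They are excluded in \cite{Street} and in the main results of its sequels \cite{StreetTrace,StreetAPriori,StreetGaussian}. Some restriction is needed, since a smooth domain can have a cusp when measured with the Carnot--Carath\'eodory metric; see Jerison \cite{JerisonPoincare} and Monti and Morbidelli \cite{MMGroups}.

The closest earlier results which do allow characteristic points concern John, uniform, and non-tangentially accessible (NTA) domains for particular vector fields. Capogna and Garofalo \cite{CGNTA} treated domains with cylindrical symmetry in groups of step two. Monti and Morbidelli \cite{MMGroups} proved that all $C^{1,1}$ domains in such groups are NTA, and gave a sufficient condition for the John property in step three. They also found sufficient flatness conditions for diagonal vector fields \cite{MMJohn,MMNTA} and for generalized Siegel boundaries \cite{MMSiegel}. For general H\"ormander vector fields they proved that non-characteristic domains are NTA \cite{MMNTA}. We know of no earlier necessary and sufficient condition of the kind given here.

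Let $\N=\{\phi\geq 0\}$ be a smooth domain and $x_0\in\bN$. Rescale the Taylor expansion of $\phi$ along the vector fields, letting the scale tend to $0$ and the center tend to $x_0$. We call the homogeneous polynomials $H$ which occur as limits the \textit{tangent forms} at $x_0$. We show the following.
\begin{itemize}
\item Scaling maps which flatten the boundary exist near $x_0$ if and only if every $H$ has nonzero differential at the identity (Theorem \ref{Thm::Scaling}). This is equivalent to the explicit inequality \eqref{Eqn::Flat} between derivatives of $\phi$. The same theorem determines when the normal direction can be taken to be one of the original vector fields, as it is in \cite{Street}.
\item The Nagel--Stein--Wainger volume estimate holds for the intrinsic balls near $x_0$ if and only if every set $\{H>0\}$ is nonempty (Theorem \ref{Thm::Volume}). Then doubling holds, and the intrinsic metric induces the usual topology.
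\item The volume estimate and the equivalence of the intrinsic and ambient metrics both hold if and only if every set $\{H>0\}$ is nonempty and connected (Theorem \ref{Thm::Metric}).
\end{itemize}
When all the formal degrees equal $1$, we also show:
\begin{itemize}
\item The last two conditions characterize the smooth John domains and the smooth uniform domains, respectively (Corollary \ref{Cor::John}).
\item Scaling maps exist for \textit{every} smooth domain if and only if H\"ormander's condition holds with order two (Proposition \ref{Prop::StepTwo}). With order three, doubling fails for a domain defined by a cubic polynomial (Proposition \ref{Prop::NoDoubling}).
\end{itemize}
Thus there is no version of the scaling theorem for all smooth domains, even with a different formula for the volume. We do not characterize doubling, or the equivalence of the two metrics, in the absence of the volume estimate. Nor do we make claims about boundary regularity for PDEs, which can fail at a characteristic point even on the Heisenberg group \cite{JerisonDirichlet}.

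\subsection{The defining function at small scales}

Three observations drive the proofs. First, on each small ball $\phi$ behaves like a polynomial of bounded degree. So if $\phi$ grows geometrically along a chain of Whitney balls, then the radii must grow geometrically as well. This produces paths which leave the boundary at a linear rate.

Second, moving from one level set of $\phi$ to a nearby one may take a long Carnot--Carath\'eodory distance, but it has a negligible effect on the rescaled Taylor expansion. Hence \textit{every} level set of a limit polynomial is a limit of the one hypersurface $\bN$. This is why conditions on the tangent forms can be both necessary and sufficient.

Third, if the boundary can be flattened at all scales, then $\phi$ is the product of the last normal coordinate and the ratios of consecutive normal coordinates. A bounded distortion estimate, of the kind familiar from dynamics, then forces $\phi$ to have a large gradient at every scale.

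The tools come from elsewhere. We use the interior scaling maps of \cite{NSW,StovallStreet}, free nilpotent groups as in \cite{RS}, and the expansion of Chen and Fliess \cite{Chen,Fliess}. Limits with a moving center appear in \cite{HN,Mohsen}, and blow-ups of a hypersurface at a fixed characteristic point appear, for example, in \cite{Montefalcone}. The inequality \eqref{Eqn::Flat} is in the spirit of the conditions of Monti and Morbidelli. Flowing off the boundary and then recentering, as in Section \ref{Sec::Construction}, follows \cite{Street}.

\section{Basic definitions}\label{Sec::Defns}

Let $\M$ be a smooth $n$-dimensional manifold without boundary, with a smooth, strictly positive density $\Vol$. Let $\N=\{\phi\geq0\}$, where $\phi\in C^\infty(\M)$ and $d\phi\neq0$ on $\bN=\{\phi=0\}$. Let $W_1,\ldots,W_r$ be smooth vector fields on $\M$ satisfying H\"ormander's condition, with formal degrees $d_1,\ldots,d_r\in\{1,2,\ldots\}$. Every manifold with boundary carrying such data arises in this way \cite[Remark 5.7]{Street}.

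For a word $\alpha=(\alpha_1,\ldots,\alpha_k)$ put $W^\alpha=W_{\alpha_1}\cdots W_{\alpha_k}$ and $\deg\alpha=d_{\alpha_1}+\cdots+d_{\alpha_k}$. The degree of a commutator is likewise the sum of the degrees of its entries. Our results concern compact sets. After shrinking $\M$, we may therefore fix an integer $\kappa\geq\max d_j$ such that the commutators of degree at most $\kappa$ span every tangent space. List these commutators, with their degrees, as $(X_1,e_1),\ldots,(X_q,e_q)$, where $(X_j,e_j)=(W_j,d_j)$ for $j\leq r$. Set
\[
\Lambda(x,\delta):=\max_{l_1,\ldots,l_n}\Vol(x)\big(\delta^{e_{l_1}}X_{l_1}(x),\ldots,\delta^{e_{l_n}}X_{l_n}(x)\big).
\]

A \textit{control} is a function $a\in L^\infty([0,1];\R^r)$, and $\|a\|$ is the essential supremum of its Euclidean norm. Let $\gamma_a^{x,\delta}$ be the solution of
\[
\gamma'(t)=\sum_{j=1}^r a_j(t)\delta^{d_j}W_j(\gamma(t)),\qquad\gamma(0)=x.
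\]
If $\|a\|<1$, we call $\gamma_a^{x,\delta}$ a \textit{path of size $\delta$}. Such a path also has every larger size, and sizes add when paths are concatenated and suitably reparametrized. The \textit{ambient ball} $\Bh(x,\delta)$ is the set of endpoints of paths of size $\delta$ starting at $x$. For $x\in\N$, the \textit{intrinsic ball} $B(x,\delta)$ is defined using only paths which stay in $\N$. The corresponding extended metrics are
\[
\rhoh(x,y):=\inf\{\delta:y\in\Bh(x,\delta)\},\qquad\rho(x,y):=\inf\{\delta:y\in B(x,\delta)\}.
\]

\begin{notation}
We write $A\lesssim B$ if $A\leq CB$ with $C$ independent of the points and scales involved, and $A\approx B$ if also $B\lesssim A$. A statement holds \textit{near $x_0$} if it holds, with uniform constants, for all points in some neighborhood of $x_0$ and all $\delta$ in some interval $(0,\delta_1]$.
\end{notation}

For $x\in\bN$, let $\deg^{\bN}(x):=\min\{e_l:X_l\phi(x)\neq0\}$. As in \cite[Definition 2.7]{Street}, $x_0\in\bN$ is \textit{non-characteristic} if $\deg^{\bN}$ is constant on a neighborhood of $x_0$ in $\bN$.

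\subsection{Tangent forms}

Consider the real associative algebra on non-commuting letters $\zeta_1,\ldots,\zeta_r$ in which the words $\zeta^\alpha$ with $\deg\alpha>\kappa$ are set equal to $0$. Let $\mathfrak g$ be the Lie subalgebra generated by the $\zeta_j$. Then $G:=\exp\mathfrak g$ is a simply connected nilpotent Lie group with identity $1$. We write its elements as $g=\sum g_\alpha\zeta^\alpha$, and define dilations by $(\Delta_\lambda g)_\alpha=\lambda^{\deg\alpha}g_\alpha$.

By a \textit{polynomial} we mean a function on $G$ of the form
\[
P(g)=\sum_{1\leq\deg\alpha\leq\kappa}c_\alpha g_\alpha .
\]
If $L_j$ is the left invariant vector field given by $\zeta_j$, then $L^\alpha P(1)=c_\alpha$. Thus $\|P\|:=\max|c_\alpha|$ is a norm. Grouping the terms according to $\deg\alpha$ gives the \textit{homogeneous components} of $P$.

For $x\in\M$, $\delta>0$, and a nonempty set $\sS\subseteq\{1,\ldots,q\}$, define
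\[
\omega(x,\delta):=\max_{1\leq\deg\alpha\leq\kappa}\delta^{\deg\alpha}|W^\alpha\phi(x)|,\qquad
\nu_\sS(x,\delta):=\max_{l\in\sS}\delta^{e_l}|X_l\phi(x)|,
\]
and write $\nu$ for $\nu_{\{1,\ldots,q\}}$. Fix $x_0\in\bN$. Since $d\phi(x_0)\neq0$, near $x_0$ we have
\begin{equation}\label{Eqn::OmegaSize}
\delta^\kappa\lesssim\nu(x,\delta)\lesssim\omega(x,\delta)\lesssim\delta .
\end{equation}
Also,
\begin{equation}\label{Eqn::OmegaScale}
\lambda\,\omega(x,\delta)\leq\omega(x,\lambda\delta)\leq\lambda^\kappa\omega(x,\delta),\qquad\forall\lambda\geq1,
\end{equation}
and the same is true of $\nu_\sS$. The polynomial
\[
P_{x,\delta}(g):=\frac1{\omega(x,\delta)}\sum_{1\leq\deg\alpha\leq\kappa}\delta^{\deg\alpha}W^\alpha\phi(x)\,g_\alpha
\]
has norm $1$. If $Y_l$ is the commutator of the $L_j$ which corresponds to $X_l$, then
\begin{equation}\label{Eqn::PIdentities}
P_{x,\lambda\delta}=\frac{P_{x,\delta}\circ\Delta_\lambda}{\|P_{x,\delta}\circ\Delta_\lambda\|},\qquad
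Y_lP_{x,\delta}(1)=\frac{\delta^{e_l}X_l\phi(x)}{\omega(x,\delta)}.
\end{equation}

\begin{definition}
A \textit{tangent form} at $x_0\in\bN$ is a homogeneous polynomial $H$ such that $H=\lim P_{x_k,\delta_k}$ for some sequences $x_k\in\bN$ and $\delta_k>0$ with $x_k\to x_0$ and $\delta_k\to0$.
\end{definition}

\begin{definition}\label{Defn::Conditions}
We say $x_0\in\bN$ is
\begin{itemize}
\item \textit{thick} if $\{H>0\}\subseteq G$ is nonempty for every tangent form $H$ at $x_0$;
\item \textit{linked} if $\{H>0\}$ is nonempty and connected for every such $H$;
\item \textit{flat} if $dH(1)\neq0$ for every such $H$;
\item \textit{$\sS$-flat} if for every such $H$ there is $l\in\sS$ with $Y_lH(1)\neq0$.
\end{itemize}
\end{definition}

Since the $Y_l$ span $\mathfrak g$, flat means $\{1,\ldots,q\}$-flat. It will follow from our theorems that the first three notions do not depend on the choices of $\phi$ and $\kappa$.

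\begin{lemma}\label{Lem::Shift}
Let $Z$ be a smooth vector field with $Z\phi=1$ on a neighborhood of $x_0$, and fix $R\geq1$. For $x$ near $x_0$ and $|s|\leq R\,\omega(x,\delta)$, the point $x'=e^{sZ}x$ satisfies
\[
\phi(x')=\phi(x)+s,\qquad\Big|\frac{\omega(x',\delta)}{\omega(x,\delta)}-1\Big|+\|P_{x',\delta}-P_{x,\delta}\|\lesssim\delta .
\]
\end{lemma}
\begin{proof}
For $1\leq\deg\alpha\leq\kappa$, we have $\delta^{\deg\alpha}|W^\alpha\phi(x')-W^\alpha\phi(x)|\lesssim\delta|s|\lesssim\delta\,\omega(x,\delta)$.
\end{proof}

\begin{lemma}\label{Lem::Components}
Suppose $x_k\in\M$, $x_k\to x_0$, $\delta_k\to0$, $|\phi(x_k)|\lesssim\omega(x_k,\delta_k)$, and $P_{x_k,\delta_k}\to P$. Then the nonzero homogeneous components of $P$ of lowest and of highest degree, divided by their norms, are tangent forms at $x_0$.
\end{lemma}
\begin{proof}
By Lemma \ref{Lem::Shift} with $s=-\phi(x_k)$, we may assume $x_k\in\bN$. For fixed $\lambda>0$, \eqref{Eqn::PIdentities} gives $P_{x_k,\lambda\delta_k}\to P\circ\Delta_\lambda/\|P\circ\Delta_\lambda\|$. As $\lambda\to0$ and $\lambda\to\infty$, these limits converge to the two normalized components. A diagonal argument finishes the proof.
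\end{proof}

\begin{proposition}\label{Prop::Basic}
Let $x_0\in\bN$.
\begin{enumerate}[(i)]
\item\label{It::Ineq} $x_0$ is $\sS$-flat if and only if
\begin{equation}\label{Eqn::Flat}
\omega(x,\delta)\lesssim\nu_\sS(x,\delta)\qquad\text{for $x\in\bN$ near $x_0$.}
\end{equation}
\item\label{It::Chain} If $x_0$ is flat, then it is linked, and therefore thick.
\item\label{It::NC} If $x_0$ is non-characteristic, then it is $\{1,\ldots,r\}$-flat. The converse holds when all $d_j=1$.
\item\label{It::Two} If $\deg^{\bN}(x_0)\leq2\min d_j$, then $x_0$ is flat.
\end{enumerate}
\end{proposition}
\begin{proof}
\ref{It::Ineq}: By \eqref{Eqn::PIdentities}, \eqref{Eqn::Flat} implies $\sS$-flatness. If \eqref{Eqn::Flat} fails, there are $x_k\in\bN$ with $x_k\to x_0$, and $\delta_k\to0$, such that $P_{x_k,\delta_k}\to P$ and $Y_lP(1)=0$ for all $l\in\sS$. The number $Y_lP(1)$ depends only on the component of $P$ of degree $e_l$. So every component of $P$ has the same property, and $x_0$ is not $\sS$-flat by Lemma \ref{Lem::Components}.

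\ref{It::Chain}: Let $H$ be a tangent form of degree $e$, and write $u\in\mathfrak g$ as $u_1+\cdots+u_\kappa$ with $u_i$ of degree $i$. By homogeneity, $H(\exp u)=\ell(u_e)+F(u_1,\ldots,u_{e-1})$, where $\ell$ is linear and $F$ is an ordinary polynomial with no linear terms. Flatness gives $\ell\neq0$. Hence $\{H>0\}$ is the region above an entire graph.

\ref{It::NC}: Suppose $\deg^{\bN}=e$ near $x_0$. The $W_j$ with $d_j<e$ are tangent to $\bN$ there, as are their commutators. Hence $W^\alpha\phi=0$ on $\bN$ near $x_0$ when $\deg\alpha<e$, and $W_j\phi(x_0)\neq0$ for some $j$ with $d_j=e$. Thus $\omega(x,\delta)\lesssim\delta^e\approx\delta^{d_j}|W_j\phi(x)|$. Conversely, if all $d_j=1$, then \eqref{Eqn::Flat} with $\sS=\{1,\ldots,r\}$ shows that some $W_j\phi(x_0)\neq0$.

\ref{It::Two}: Here $\nu(x,\delta)\gtrsim\delta^{2\min d_j}$. This bounds the terms of $\omega$ which come from words of length at least two. The remaining terms appear in $\nu$.
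\end{proof}

\section{Global corollaries}\label{Sec::Global}

\noindent\textbf{Assumption for this section:} $\N$ is compact and connected, with $\bN\neq\emptyset$. Nothing is assumed about characteristic points.

\begin{corollary}
\begin{enumerate}[(i)]
\item $\Vol(B(x,\delta))\approx\Lambda(x,\delta)$ for all $x\in\N$ and $\delta\in(0,1]$ if and only if every boundary point is thick. In this case $\rho$ is a metric which induces the topology of $\N$, and $\Vol(B(x,2\delta))\lesssim\Vol(B(x,\delta))$ for all $x\in\N$ and $\delta>0$.
\item The volume estimate holds and $\rho\approx\rhoh$ on $\N\times\N$ if and only if every boundary point is linked.
\end{enumerate}
\end{corollary}
\begin{proof}
At small scales, this follows from Theorems \ref{Thm::Volume} and \ref{Thm::Metric} near $\bN$, and from Theorem \ref{Thm::Interior} elsewhere. Once $\rho$ induces the usual topology, it is finite by connectedness and bounded by compactness. This handles the scales which are bounded below.
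\end{proof}

In the remaining corollaries all $d_j=1$, and the \textit{length} of $\gamma_a^{x,\delta}$ is $\delta\int_0^1|a|$. We use the following definitions.
\begin{itemize}
\item $\IntN$ is a \textit{John domain} if there is $x_*\in\IntN$ such that each $x\in\IntN$ is joined to $x_*$ by a path on which the length from $x$ to any point $w$ is $\lesssim\rhoh(w,\bN)$.
\item It is \textit{uniform} if any $x,y\in\IntN$ are joined by a path of length $\lesssim\rhoh(x,y)$ on which the shorter of the lengths from any point $w$ to the two ends is $\lesssim\rhoh(w,\bN)$.
\item It has \textit{interior corkscrews} if there is $c>0$ such that $\Bh(x,\delta)\cap\IntN$ contains an ambient ball of radius $c\delta$, for all $x\in\bN$ and all small $\delta$. \textit{Exterior corkscrews} are defined using $\M\setminus\N$. A uniform domain with exterior corkscrews is \textit{NTA}.
\end{itemize}

\begin{corollary}\label{Cor::John}
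Suppose all $d_j=1$.
\begin{enumerate}[(i)]
\item $\IntN$ is a John domain $\iff$ it has interior corkscrews $\iff$ every boundary point is thick.
\item $\IntN$ is uniform $\iff$ every boundary point is linked.
\item $\IntN$ is NTA $\iff$ every boundary point is linked and every tangent form takes a negative value.
\end{enumerate}
In particular, if every boundary point is flat, then $\IntN$ is NTA.
\end{corollary}
\begin{proof}
See Section \ref{Sec::John}.
\end{proof}

The \textit{perimeter measure} $\mu$ on $\bN$ is given by the density $(v_1,\ldots,v_{n-1})\mapsto\big(\sum_j\Vol(W_j,v_1,\ldots,v_{n-1})^2\big)^{1/2}$. Estimates like the next one were proved for particular classes in \cite{CGAhlfors,MMSiegel}.

\begin{corollary}
Suppose all $d_j=1$ and every boundary point is flat. Then $\mu(B(x,\delta)\cap\bN)\approx\Lambda(x,\delta)/\delta$ for $x\in\bN$ and small $\delta$.
\end{corollary}
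\begin{proof}
Let $\Psi_{x,\delta}$ be as in Theorem \ref{Thm::Scaling}, and let $b_j$ be the $\partial_{t_n}$ component of $\Psi_{x,\delta}^*\delta W_j$. The $\mu$-measure of the part of $\bN$ in the image of $\Psi_{x,\delta}$ is comparable to
\[
\frac{\Lambda(x,\delta)}{\delta}\int_{|t'|_\infty<1}\sum_j|b_j(t',0)|\,dt'.
\]
The integral is $\lesssim1$. If it tended to $0$ along a sequence, the Arzel\`a--Ascoli Theorem would give H\"ormander vector fields on the cube which are all tangent to $\{t_n=0\}$. This is impossible, so the integral is $\approx1$. Now use Theorem \ref{Thm::Scaling} \ref{It::Contain}.
\end{proof}

\begin{corollary}
Suppose all $d_j=1$ and the $W_j$ and $[W_i,W_j]$ span the tangent space at each point of $\bN$. Then every boundary point is flat. Hence Theorem \ref{Thm::Scaling} holds with $\K=\N$, and all of the properties above hold.
\end{corollary}
\begin{proof}
Apply Proposition \ref{Prop::Basic} \ref{It::Two} and \ref{It::Chain}.
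\end{proof}

\section{Scaling}

\subsection{The unit scale}

Let $Q^n(\eta)=\{t\in\R^n:|t|_\infty<\eta\}$. Let $Q^n_{\geq c}(\eta)$ and $Q^n_{=c}(\eta)$ be the subsets where $t_n\geq c$ and $t_n=c$, and let $B^n(1)$ be the Euclidean unit ball. For $U\subseteq\R^n$ open, $C_b^\infty(U)$ is the Fr\'echet space of functions with bounded derivatives of every order.

\begin{definition}[{\cite[Definition 5.2]{Street}}]
A family of $r$-tuples of vector fields on $U$ satisfies H\"ormander's condition \textit{uniformly} if the coefficients form a bounded subset of $C_b^\infty(U)$, and there are $m$ and $c>0$ with the following property: for each tuple and each point of $U$, some $n$ commutators of order at most $m$ have determinant at least $c$ in absolute value.
\end{definition}

\subsection{The main scaling result}

\begin{theorem}\label{Thm::Scaling}
Let $\K\subseteq\N$ be compact, and suppose every point of $\K\cap\bN$ is $\sS$-flat. Then there are $\delta_1>0$, $D\geq1$, and maps $\Psi_{x,\delta}:Q^n(1)\to\Bh(x,\delta)$ such that the following hold, uniformly for $x\in\K$ and $\delta\in(0,\delta_1]$.
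\begin{enumerate}[(a)]
\item\label{It::Diffeo} $\Psi_{x,\delta}(0)=x$, and $\Psi_{x,\delta}$ is a diffeomorphism onto an open subset of $\M$.
\item\label{It::Half} There is $c_0=c_0(x,\delta)\in[-1,0]$ with $\Psi_{x,\delta}^{-1}(\N)=Q^n_{\geq c_0}(1)$ and $\Psi_{x,\delta}^{-1}(\bN)=Q^n_{=c_0}(1)$.
\item\label{It::Hor} The vector fields $\Psi_{x,\delta}^*\delta^{d_j}W_j$, $1\leq j\leq r$, satisfy H\"ormander's condition uniformly on $Q^n(1)$.
\item\label{It::Normal} If the image of $\Psi_{x,\delta}$ meets $\bN$, then $\Psi_{x,\delta}^*\delta^{e_l}X_l=\pm D\partial_{t_n}$ for some $l=l(x,\delta)\in\sS$.
\item\label{It::Contain} $\forall\eta\in(0,1]$, $\exists\xi\in(0,1]$ such that $\Bh(x,\xi\delta)\subseteq\Psi_{x,\delta}(Q^n(\eta))$ and
\[
\Bh(x,\xi\delta)\cap\N\subseteq\Psi_{x,\delta}(Q^n_{\geq c_0}(\eta))\subseteq\Psi_{x,\delta}(Q^n_{\geq c_0}(1))\subseteq B(x,\delta).
\]
\item\label{It::Density} $\Psi_{x,\delta}^*\Vol=h_{x,\delta}\Lambda(x,\delta)\,dt$, where the $h_{x,\delta}$ are bounded in $C_b^\infty(Q^n(1))$ and $h_{x,\delta}\gtrsim1$.
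\item\label{It::Vol} $\Vol(B(x,2\delta))\approx\Vol(B(x,\delta))\approx\Lambda(x,\delta)$.
\end{enumerate}
Conversely, let $x_0\in\bN$, and suppose that maps $\Psi_{x,\delta}:Q^n(1)\to\Bh(x,\delta)$ satisfying \ref{It::Diffeo}--\ref{It::Hor} exist for $x\in\bN$ near $x_0$. Then $x_0$ is flat. If they also satisfy \ref{It::Normal}, then $x_0$ is $\sS$-flat.
\end{theorem}

\begin{remark}
For $\sS=\{1,\ldots,r\}$ these are the conclusions of \cite[Theorem 5.5]{Street}, whose statements about large $\delta$ follow from \ref{It::Vol}. So that theorem holds exactly near the $\{1,\ldots,r\}$-flat points. These include the non-characteristic points, and there can be others: for the pair $(\partial_x,1),(\partial_y,2)$ of the heat equation, \eqref{Eqn::Flat} holds with $\sS=\{1,2\}$ for every smooth domain. For $\sS=\{1,\ldots,q\}$ the only change in the conclusions is that the normal direction may be a commutator. When all $d_j=1$, this change is forced at every characteristic point, by Proposition \ref{Prop::Basic} \ref{It::NC}.
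\end{remark}

The construction of $\Psi_{x,\delta}$ uses Theorem \ref{Thm::Metric}. The proof of that theorem needs only Sections \ref{Sec::Interior} and \ref{Sec::Lemmas} from the present section.

\subsection{Scaling in the ambient manifold}\label{Sec::Interior}

We use the following result of \cite{NSW,StovallStreet}, in the form recorded in \cite[Theorem 5.10]{Street}.

\begin{theorem}\label{Thm::Interior}
For $x$ in a compact subset of $\M$ and $\delta$ sufficiently small, there are diffeomorphisms $\Phi_{x,\delta}$ from $B^n(1)$ onto open subsets of $\Bh(x,\delta)$, with $\Phi_{x,\delta}(0)=x$, such that:
\begin{enumerate}[(a)]
\item The vector fields $\Phi_{x,\delta}^*\delta^{d_j}W_j$ satisfy H\"ormander's condition uniformly.
\item $\Phi_{x,\delta}^*\Vol=h_{x,\delta}\Lambda(x,\delta)\,dt$, with $h_{x,\delta}$ bounded in $C_b^\infty$ and $h_{x,\delta}\gtrsim1$. Also, $\Vol(\Bh(x,\delta))\approx\Lambda(x,\delta)$.
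\item\label{It::XBalls} For some fixed $\xi>0$, the ball of center $x$ and radius $\xi\delta$ defined by the list $(X_l,e_l)$ lies in $\Bh(x,\delta)$.
\end{enumerate}
\end{theorem}

Since $\Lambda(x,2\delta)\approx\Lambda(x,\delta)$, it follows that $\Lambda(y,\delta)\approx\Lambda(x,\delta)$ for $y\in\Bh(x,\delta)$.

\begin{lemma}\label{Lem::Charts}
Let $U\subset\R^n$ be bounded, open, and convex. Consider a family of pairs $(\Psi,\delta)$, where $\delta$ is small and $\Psi$ is a diffeomorphism from $U$ onto an open set contained in a fixed compact subset of $\M$. Suppose the $\Psi^*\delta^{d_j}W_j$ satisfy H\"ormander's condition uniformly.
\begin{enumerate}[(i)]
\item\label{It::Norms} For $f$ smooth on $\Psi(U)$, $|\nabla(f\circ\Psi)(t)|\approx\max_l\delta^{e_l}|X_lf(\Psi(t))|$. A family of functions $f\circ\Psi$ is bounded in $C_b^\infty(U)$ if and only if $\delta^{\deg\alpha}W^\alpha f$ is uniformly bounded for each word $\alpha$, including the empty word.
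\item\label{It::Speed} For $\xi\leq1$, a path of size $\xi\delta$ has speed $\lesssim\xi$ in the coordinates $\Psi$ while it remains in $\Psi(U)$. Hence for each $\eta>0$ there is $\xi>0$ such that $\Bh(\Psi(t),\xi\delta)\subseteq\Psi(t+Q^n(\eta))$ whenever $t+Q^n(\eta)\subseteq U$.
\item\label{It::Holder} $\rhoh(\Psi(s),\Psi(t))\lesssim|s-t|^{1/\kappa}\delta$. Likewise, $\rhoh(x,y)\lesssim|x-y|^{1/\kappa}$ locally in any fixed coordinate system.
\end{enumerate}
\end{lemma}
\begin{proof}
If $X$ is a commutator of degree $e>\kappa$, then $\delta^eX$ is pointwise a bounded linear combination of the $\delta^{e_l}X_l$. Therefore the vector fields $\Psi^*\delta^{e_l}X_l$, which are bounded in $C_b^\infty$, span uniformly. So each $\partial_{t_i}$ is a combination of them with coefficients bounded in $C_b^\infty$. This gives \ref{It::Norms}. It also shows that the image of the segment from $s$ to $t$ is a path of size $\lesssim|s-t|^{1/\kappa}\delta$ for the list $(X_l,e_l)$. Theorem \ref{Thm::Interior} \ref{It::XBalls} now gives \ref{It::Holder}, and the same reasoning applies in a fixed coordinate system. Finally, \ref{It::Speed} holds because the $\Psi^*\delta^{d_j}W_j$ are bounded.
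\end{proof}

\subsection{Some lemmas about the defining function}\label{Sec::Lemmas}

For a control $a$, let $g_a:[0,1]\to G$ solve $g_a'=\sum_ja_jL_j(g_a)$ with $g_a(0)=1$. We use three standard facts.
\begin{itemize}
\item If $a*b$ is the control which runs $a$ and then $b$, each at double speed, then $\|a*b\|\leq2\max\{\|a\|,\|b\|\}$ and $g_{a*b}(1)=g_a(1)g_b(1)$.
\item By Chow's theorem \cite{Chow} and dilation, $\{g_a(1):\|a\|<\epsilon\}$ is a neighborhood of $1$ for each $\epsilon>0$. Hence any two points of a connected open subset of $G$ are joined within it by a curve $t\mapsto g\,g_b(t)$.
\item If $a_k\to a$ in the weak-$*$ topology and $x_k\to x$, then $g_{a_k}\to g_a$ and $\gamma_{a_k}^{x_k,\delta}\to\gamma_a^{x,\delta}$ uniformly.
\end{itemize}

\begin{lemma}\label{Lem::Taylor}
Fix $R\geq1$. For $x$ near $x_0$, $\|a\|\leq R$, and $t\in[0,1]$,
\begin{equation}\label{Eqn::Taylor}
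\phi(\gamma_a^{x,\delta}(t))=\phi(x)+\omega(x,\delta)\big(P_{x,\delta}(g_a(t))+O(\delta)\big).
\end{equation}
If also $\|b\|\leq R$ and $g_a(1)=g_b(1)$, then $\rhoh(\gamma_a^{x,\delta}(1),\gamma_b^{x,\delta}(1))\lesssim\delta^{1+1/\kappa}$.
\end{lemma}
\begin{proof}
Let $\gamma=\gamma_a^{x,\delta}$ and let $f$ be a fixed smooth function. Iterate the identity
\[
f(\gamma(t))=f(x)+\sum_j\int_0^ta_j(s)\delta^{d_j}W_jf(\gamma(s))\,ds,
\]
expanding each term until its degree exceeds $\kappa$. For $\alpha=(\alpha_1,\ldots,\alpha_k)$, the coordinate $g_a(t)_\alpha$ is the integral of $a_{\alpha_1}(s_1)\cdots a_{\alpha_k}(s_k)$ over $0<s_1<\cdots<s_k<t$. We obtain the Chen--Fliess expansion
\begin{equation}\label{Eqn::Chen}
f(\gamma(t))=\sum_{0\leq\deg\alpha\leq\kappa}\delta^{\deg\alpha}W^\alpha f(x)\,g_a(t)_\alpha+O(\delta^{\kappa+1}).
\end{equation}
Taking $f=\phi$ and using \eqref{Eqn::OmegaSize} gives \eqref{Eqn::Taylor}. Taking $f$ to be a coordinate function shows that the two endpoints in the last claim are at Euclidean distance $O(\delta^{\kappa+1})$. Now apply Lemma \ref{Lem::Charts} \ref{It::Holder}.
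\end{proof}

\begin{lemma}\label{Lem::Osc}
There is $C_1\geq1$ such that, for $x$ near $x_0$:
\begin{enumerate}[(i)]
\item\label{It::OmegaConst} $\omega(y,\delta)\approx\omega(x,\delta)$ for $y\in\Bh(x,\delta)$.
\item\label{It::Osc} $\omega(x,\delta)\lesssim\sup_{y\in\Bh(x,\delta)}|\phi(y)-\phi(x)|\leq C_1\omega(x,\delta)$.
\item\label{It::fBounded} The functions $f_{x,\delta}:=(\phi\circ\Phi_{x,\delta}-\phi(x))/\omega(x,\delta)$ are bounded in $C_b^\infty(B^n(1))$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each nonempty word $\beta$ we have $\delta^{\deg\beta}|W^\beta\phi(x)|\lesssim\omega(x,\delta)$; when $\deg\beta>\kappa$ this is because of \eqref{Eqn::OmegaSize}. So \eqref{Eqn::Chen} with $f=W^\alpha\phi$ gives $\omega(y,\delta)\lesssim\omega(x,\delta)$, and \ref{It::OmegaConst} follows by symmetry. Next, $\sup_{\|a\|<1}|P(g_a(1))|$ is a norm on the finite dimensional space of polynomials, so \ref{It::Osc} follows from \eqref{Eqn::Taylor}. These estimates and Lemma \ref{Lem::Charts} \ref{It::Norms} give \ref{It::fBounded}.
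\end{proof}

\subsection{Proof of Theorem \ref{Thm::Scaling}: construction of the maps}\label{Sec::Construction}

Fix $x_0\in\K\cap\bN$. We first construct maps centered at points $z\in\bN$ near $x_0$. Let $f=f_{z,\delta}$. By \eqref{Eqn::Flat}, we may choose $l\in\sS$ and a sign so that $V:=\pm\Phi_{z,\delta}^*\delta^{e_l}X_l$ satisfies $Vf(0)\gtrsim1$. Both $f$ and $V$ are bounded in $C_b^\infty$, so $|\nabla f(0)|\approx1$. Let $v_1,\ldots,v_{n-1}$ be an orthonormal basis of $\ker df(0)$, and set
\[
\Theta(u):=(v_1\cdot u,\ldots,v_{n-1}\cdot u,f(u)),\qquad F(t',t_n):=e^{t_nV}\Theta^{-1}(t',0).
\]
We have $|\det d\Theta(0)|=|\nabla f(0)|\gtrsim1$ and $|\det dF(0)|=Vf(0)/|\nabla f(0)|\gtrsim1$. Apply the Inverse Function Theorem to $\Theta$ and then to $F$. We obtain $\sigma\in(0,1)$, independent of $z$ and $\delta$, such that $F$ is a diffeomorphism from $Q^n(\sigma)$ onto an open subset of $B^n(1)$ on which $Vf>0$. The derivatives of $F$ and $F^{-1}$ of each order are uniformly bounded.

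Let $\psi_{z,\delta}:=\Phi_{z,\delta}\circ F$. By Theorem \ref{Thm::Interior}, these maps satisfy the analogs of \ref{It::Diffeo}, \ref{It::Hor}, and \ref{It::Density} on $Q^n(\sigma)$. By construction,
\begin{equation}\label{Eqn::psi}
\psi_{z,\delta}^*\delta^{e_l}X_l=\pm\partial_{t_n},\qquad\phi(\psi_{z,\delta}(t))\text{ has the same sign as }t_n.
\end{equation}

By Proposition \ref{Prop::Basic} \ref{It::Chain} and Theorem \ref{Thm::Metric}, there is $C_2\geq1$ with $\rho\leq C_2\rhoh$ on $\N$ near $x_0$. By Lemma \ref{Lem::Charts}, we may fix $\xi_0\in(0,1]$ and $\sigma_1\in(0,\sigma/2]$ such that $\Bh(z,\xi_0\delta)\subseteq\psi_{z,\delta}(Q^n(\sigma/2))$ and
\begin{equation}\label{Eqn::SigmaOne}
|s-t|_\infty<\sigma_1\implies\rhoh(\psi_{z,\delta}(s),\psi_{z,\delta}(t))<\delta/C_2 .
\end{equation}
Now let $x\in\N$ be near $x_0$. There are two cases.
\begin{enumerate}[(I)]
\item $\Bh(x,\xi_0\delta)$ contains a point $z\in\bN$. Then $x=\psi_{z,\delta}(s)$ with $s\in Q^n_{\geq0}(\sigma/2)$. Set
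\[
\Psi_{x,\delta}(t):=\psi_{z,\delta}(s+\sigma_1t),\qquad c_0:=\max\{-1,-s_n/\sigma_1\},\qquad D:=1/\sigma_1.
\]
By \eqref{Eqn::SigmaOne}, the image lies in $\Bh(x,\delta)$, and its intersection with $\N$ lies in $B(x,\delta)$. Properties \ref{It::Half} and \ref{It::Normal} follow from \eqref{Eqn::psi}. Properties \ref{It::Diffeo}, \ref{It::Hor}, and \ref{It::Density} are inherited from $\psi_{z,\delta}$, since $\Lambda(z,\delta)\approx\Lambda(x,\delta)$.
\item $\Bh(x,\xi_0\delta)\cap\bN=\emptyset$. Then $\Bh(x,\xi_0\delta)=B(x,\xi_0\delta)\subseteq\IntN$. Set $\Psi_{x,\delta}(t):=\Phi_{x,\xi_0\delta}(t/\sqrt n)$ and $c_0:=-1$. The same properties follow from Theorem \ref{Thm::Interior}.
\end{enumerate}
In both cases, the rest of \ref{It::Contain} follows from Lemma \ref{Lem::Charts} \ref{It::Speed}. Since $c_0\leq0$, \ref{It::Contain} and \ref{It::Density} give $\Vol(B(x,\delta))\gtrsim\Lambda(x,\delta)$. Also $\Vol(B(x,2\delta))\leq\Vol(\Bh(x,2\delta))\lesssim\Lambda(x,\delta)$. This proves \ref{It::Vol}.

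Finitely many of these neighborhoods cover $\K\cap\bN$. We use the smallest $\sigma_1$ in all of them, so that $D$ is the same throughout. The rest of $\K$ is a compact subset of $\IntN$, where case (II) applies for small $\delta$.\qed

\subsection{Proof of Theorem \ref{Thm::Scaling}: the converse}

Suppose maps satisfying \ref{It::Diffeo}--\ref{It::Hor} exist for $x\in\bN$ near $x_0$ and $\delta\in(0,\delta_1]$, where we may take $\delta_1$ small. Note that $c_0=0$. By Lemma \ref{Lem::Charts} \ref{It::Speed}, there is $\xi\in(0,1/2]$ with $\Bh(x,\xi\delta)\subseteq\Psi_{x,\delta}(Q^n(1))$. For $k\geq1$ put
\[
\delta_k:=\xi^{k-1}\delta_1,\qquad\Psi_k:=\Psi_{x,\delta_k},\qquad O_k:=\Psi_k(Q^n(1)).
\]
Then $O_{k+1}\subseteq\Bh(x,\delta_{k+1})\subseteq O_k$. Let $\theta_k:O_k\to(-1,1)$ be the last component of $\Psi_k^{-1}$, and let $\theta_0:=\phi$. All constants below are independent of $x$, $k$, and $J$.

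Apply Lemma \ref{Lem::Charts} \ref{It::Norms} to $\Psi_{k-1}$ and then to $\Psi_k$. It shows that the functions $\theta_{k-1}\circ\Psi_k$ are bounded in $C_b^\infty(Q^n(1))$, with $|\nabla(\theta_{k-1}\circ\Psi_k)(0)|\approx1$. For $k=1$ the same is true because $\delta_1$ is fixed and $d\phi\neq0$. These functions vanish where $t_n=0$, so
\[
\theta_{k-1}(\Psi_k(t))=t_nu_k(t),\qquad|u_k(0)|\approx1,\qquad|u_k(t)|\leq|u_k(0)|(1+C|t|).
\]
Thus, for $J\geq1$ and $y\in O_J$,
\begin{equation}\label{Eqn::Product}
\phi(y)=\theta_J(y)\prod_{k=1}^Ju_k(\Psi_k^{-1}(y)).
\end{equation}
The point $y$ is joined to $x$ by a path of size $\delta_J=\xi^{J-k}\delta_k$, which lies in $O_k$ if $k<J$. By Lemma \ref{Lem::Charts} \ref{It::Speed}, $|\Psi_k^{-1}(y)|\lesssim\xi^{J-k}$; this is trivial for $k=J$. Let $\Pi:=\prod_{k=1}^J|u_k(0)|$. Since $\sum_k\xi^{J-k}\leq2$, \eqref{Eqn::Product} gives $|\phi|\lesssim\Pi$ on $O_J$. By \eqref{Eqn::OmegaScale} and Lemma \ref{Lem::Osc} \ref{It::Osc},
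\[
\omega(x,\delta_J)\approx\omega(x,\delta_{J+1})\lesssim\Pi.
\]
On the other hand, \eqref{Eqn::Product} gives $d\phi(x)=\pm\Pi\,d\theta_J(x)$. Hence $\nu(x,\delta_J)\approx\Pi$ by Lemma \ref{Lem::Charts} \ref{It::Norms}. If \ref{It::Normal} holds, then also $\nu_\sS(x,\delta_J)\geq D\Pi$. This proves \eqref{Eqn::Flat} at the scales $\delta_J$, and therefore at all small scales by \eqref{Eqn::OmegaScale}. Proposition \ref{Prop::Basic} \ref{It::Ineq} completes the proof.\qed

\section{Volumes and metrics}

\subsection{Main results}

\begin{theorem}\label{Thm::Volume}
For $x_0\in\bN$, the following are equivalent.
\begin{enumerate}[(i)]
\item\label{It::V1} $x_0$ is thick.
\item\label{It::V2} $\Vol(B(x,\delta))\approx\Lambda(x,\delta)$ for $x\in\N$ near $x_0$.
\item\label{It::V3} $\Vol(\Bh(x,\delta)\cap\N)\gtrsim\Lambda(x,\delta)$ for $x\in\bN$ near $x_0$.
\end{enumerate}
In this case, for $x,y\in\N$ near $x_0$, we have $\Vol(B(x,2\delta))\lesssim\Vol(B(x,\delta))$ and, in local coordinates,
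\begin{equation}\label{Eqn::Holder}
|x-y|\lesssim\rho(x,y)\lesssim|x-y|^{1/\kappa}.
\end{equation}
\end{theorem}

\begin{theorem}\label{Thm::Metric}
A point $x_0\in\bN$ is linked if and only if both $\Vol(B(x,\delta))\approx\Lambda(x,\delta)$ and $\rho(x,y)\approx\rhoh(x,y)$ hold for $x,y\in\N$ near $x_0$.
\end{theorem}

At non-characteristic points, the equality of the topologies and the equivalence of the metrics are \cite[Theorems 6.4 and 6.6]{Street}.

\subsection{Moving away from the boundary}

For $x\in\IntN$ near $x_0$, define $\tau(x)>0$ by
\[
2C_1\,\omega(x,\tau(x))=\phi(x),
\]
where $C_1$ is as in Lemma \ref{Lem::Osc}. By \eqref{Eqn::OmegaSize} and \eqref{Eqn::OmegaScale}, $\tau(x)$ exists, is unique, and tends to $0$ as $x\to x_0$. Lemma \ref{Lem::Osc} and \eqref{Eqn::OmegaScale} show that
\begin{equation}\label{Eqn::Whitney}
y\in\Bh(x,\tau(x))\implies\tfrac12\phi(x)\leq\phi(y)\leq\tfrac32\phi(x)\ \text{ and }\ \tau(y)\approx\tau(x).
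\end{equation}
In particular, $\rhoh(x,\bN)\geq\tau(x)$. For the same reasons, for any $x$ near $x_0$,
\begin{equation}\label{Eqn::Deep}
\rhoh(x,y)\lesssim\delta\ \text{ and }\ \phi(y)\gtrsim\omega(x,\delta)\implies\tau(y)\gtrsim\delta.
\end{equation}

\begin{lemma}\label{Lem::Step}
Suppose $x_0$ is thick. There is $c_1>0$ such that for each $x\in\IntN$ near $x_0$, some $y\in\Bh(x,\tau(x))$ satisfies $\phi(y)\geq(1+c_1)\phi(x)$.
\end{lemma}
\begin{proof}
If not, there are $x_k\in\IntN$ with $x_k\to x_0$ such that $\phi\leq(1+1/k)\phi(x_k)$ on $\Bh(x_k,\tau(x_k))$. Pass to a subsequence with $P_{x_k,\tau(x_k)}\to P$. By \eqref{Eqn::Taylor}, $P(g_a(1))\leq0$ whenever $\|a\|<1$. So $P\leq0$ on a neighborhood of $1$, and its lowest nonzero homogeneous component is $\leq0$ on all of $G$. By Lemma \ref{Lem::Components}, this contradicts thickness.
\end{proof}

\begin{proposition}\label{Prop::Climb}
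Suppose $x_0$ is thick. There is $c\in(0,1)$ such that, for $x\in\N$ near $x_0$ and small $\delta$, there is a path $\gamma$ of size $\delta$ from $x$ to a point $y$ with:
\begin{enumerate}[(i)]
\item\label{It::C1} $\phi\geq\phi(x)/2$ along $\gamma$. In particular, $\gamma$ lies in $\N$.
\item\label{It::C2} $\phi(y)\geq c\,\omega(x,\delta)$ and $\tau(y)\geq c\delta$.
\item\label{It::C3} If $x\in\IntN$, the part of $\gamma$ from $x$ to any of its points $w$ has size $\lesssim\tau(w)$.
\end{enumerate}
\end{proposition}
\begin{proof}
First let $x\in\IntN$, and set $y_0:=x$. Given $y_0,\ldots,y_k$, write $\tau_j:=\tau(y_j)$ and $S_k:=\tau_0+\cdots+\tau_k$. If $S_k<\delta$, use Lemma \ref{Lem::Step} to follow a path of size $\tau_k$ from $y_k$ to a point $y_{k+1}$ with $\phi(y_{k+1})\geq(1+c_1)\phi(y_k)$. All these points lie in $\Bh(x,\delta)$, where $\phi$ is bounded. So the process stops at some $J$ with $S_J\geq\delta$. Let $y:=y_J$, and let $\gamma$ be the concatenation of the paths. It has size $\delta$, and \ref{It::C1} holds by \eqref{Eqn::Whitney}.

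We claim
\begin{equation}\label{Eqn::Claim}
S_k\lesssim\tau_k,\qquad0\leq k\leq J.
\end{equation}
This is trivial if $J=0$. Otherwise $S_J\lesssim\delta$, because $\tau_{k+1}\approx\tau_k$. Thus Lemma \ref{Lem::Osc} applies at each scale $S_k$. For $j\leq k$ we have $y_k\in\Bh(y_j,S_k)$, and so, by \eqref{Eqn::OmegaScale},
\[
(1+c_1)^{k-j}\phi(y_j)\leq\phi(y_k)\leq\phi(y_j)+C_1\omega(y_j,S_k)\leq2(S_k/\tau_j)^\kappa\phi(y_j).
\]
Hence $\tau_j\leq2\vartheta^{k-j}S_k$, where $\vartheta:=(1+c_1)^{-1/\kappa}<1$. Fix $m$ with $2\vartheta^m/(1-\vartheta)\leq1/2$. The terms with $j\leq k-m$ contribute at most $S_k/2$ to $S_k$. At most $m$ terms remain, and each is $\approx\tau_k$. This proves \eqref{Eqn::Claim}.

Now \ref{It::C3} follows from \eqref{Eqn::Claim} and \eqref{Eqn::Whitney}. Also $\tau(y)\gtrsim S_J\geq\delta$, so $\phi(y)\gtrsim\omega(y,\delta)\approx\omega(x,\delta)$. This is \ref{It::C2}.

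For $x\in\bN$, apply the above at scale $\delta/2$ to interior points converging to $x$, and take a weak-$*$ limit of the controls. The limit path has size $\delta$, lies in $\N$, and ends at a point $y$ with $\phi(y)\gtrsim\omega(x,\delta)$. By \eqref{Eqn::Deep}, $\tau(y)\gtrsim\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm::Volume}}

\ref{It::V1}$\Rightarrow$\ref{It::V2}: Let $y$ be as in Proposition \ref{Prop::Climb}. By \eqref{Eqn::Whitney}, $\Bh(y,c\delta)=B(y,c\delta)$. Therefore
\begin{equation}\label{Eqn::Corkscrew}
\Bh(y,c\delta)\subseteq B(x,2\delta)\cap\IntN\subseteq\Bh(x,2\delta).
\end{equation}
Both ambient balls have volume $\approx\Lambda(x,2\delta)$. This gives \ref{It::V2}, and with it doubling.

\ref{It::V2}$\Rightarrow$\ref{It::V3} holds because $B(x,\delta)\subseteq\Bh(x,\delta)\cap\N$.

\ref{It::V3}$\Rightarrow$\ref{It::V1}: Suppose $H=\lim P_{x_k,\delta_k}$ is a tangent form with $H\leq0$. By Lemma \ref{Lem::Osc} \ref{It::fBounded}, we may assume that $f_k:=f_{x_k,\delta_k}$ converges in $C^\infty(B^n(1))$ to some $f$. By \eqref{Eqn::Taylor}, $f\leq0$. For each $t$ we have $\omega(\Phi_{x_k,\delta_k}(t),\delta_k)\approx\omega(x_k,\delta_k)$. Since the pulled back vector fields are bounded in $C_b^\infty$, some partial derivative of $f_k$ of order at most $\kappa$ has absolute value $\gtrsim1$ at $t$. Thus $f$ has no zero of infinite order. Its zero set lies in a countable union of hypersurfaces, so $f<0$ almost everywhere. By dominated convergence, the Lebesgue measure of $\{f_k\geq0\}$ tends to $0$. For a fixed $\xi>0$, the image of $\Phi_{x_k,\delta_k}$ contains $\Bh(x_k,\xi\delta_k)$. Hence
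\[
\Vol(\Bh(x_k,\xi\delta_k)\cap\N)=o(\Lambda(x_k,\xi\delta_k)),
\]
and \ref{It::V3} fails.

It remains to prove \eqref{Eqn::Holder}. The lower bound holds because the $W_j$ are locally bounded. For the upper bound, use coordinates whose last component is $\phi$. Let $s:=|x-y|>0$ and $w:=x+(0,\ldots,0,2s)$. For $p\in\{x,y\}$ we have $|w-p|\leq3s$ and $\phi(w)-\phi(p)\geq s$. Let $\delta:=Rs^{1/\kappa}$, where $R$ is a large constant. Let $\gamma=\gamma_a^{p,\delta}$ be the path from Proposition \ref{Prop::Climb}, and put $\tilde\gamma:=\gamma_a^{w,\delta}$. Gr\"onwall's inequality gives
\[
|\tilde\gamma(t)-\gamma(t)-(w-p)|\lesssim\delta s .
\]
So for small $s$ we have $\phi(\tilde\gamma)\geq\phi(\gamma)+s/2$, and $\tilde\gamma$ lies in $\N$. Moreover $\rhoh(\gamma(1),\tilde\gamma(1))\leq Cs^{1/\kappa}$, with $C$ independent of $R$. If $R>C/c$, then $\tilde\gamma(1)\in\Bh(\gamma(1),c\delta)=B(\gamma(1),c\delta)$. Hence $\rho(p,w)\leq3\delta$ for both choices of $p$, and $\rho(x,y)\leq6Rs^{1/\kappa}$.\qed

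\subsection{Proof of Theorem \ref{Thm::Metric}}

\begin{proposition}\label{Prop::Join}
Suppose $x_0$ is linked. Any distinct $x,y\in\IntN$ near $x_0$ are joined by a path of size $\lesssim\rhoh(x,y)$ along which $\phi\geq\frac12\min\{\phi(x),\phi(y)\}$.
\end{proposition}
\begin{proof}
Suppose not. Then there are $x_k,y_k\to x_0$ which are not joined by such a path of size $k\delta_k$, where $\delta_k:=2\rhoh(x_k,y_k)\to0$. By \eqref{Eqn::Whitney} we must have $\tau(x_k)<\delta_k$, so
\begin{equation}\label{Eqn::Close}
0<\phi(x_k)\leq2C_1\omega(x_k,\delta_k).
\end{equation}
Pass to a subsequence with $P_{x_k,\delta_k}\to P$. Let $H$ be the normalized highest component of $P$, which is a tangent form by Lemma \ref{Lem::Components}. By \eqref{Eqn::PIdentities}, we may choose $\lambda_k\to\infty$ so slowly that $\epsilon_k:=\lambda_k\delta_k$ satisfies
\[
\epsilon_k\to0,\qquad\epsilon_k=o(k\delta_k),\qquad P_{x_k,\epsilon_k}\to H.
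\]
Write $\omega_k:=\omega(x_k,\epsilon_k)$. By \eqref{Eqn::OmegaScale} and \eqref{Eqn::Close}, $\phi(x_k)=o(\omega_k)$. So \eqref{Eqn::Taylor} gives, uniformly for bounded controls $a$,
\begin{equation}\label{Eqn::Model}
\phi(\gamma_a^{x_k,\epsilon_k}(t))/\omega_k=H(g_a(t))+o(1).
\end{equation}

Apply Proposition \ref{Prop::Climb} at scale $\epsilon_k$ to $x_k$ and to $y_k$, and call the endpoints $x_k'$ and $y_k'$. Then $\phi(x_k'),\phi(y_k')\gtrsim\omega_k$. Write
\[
x_k'=\gamma_{a_k}^{x_k,\epsilon_k}(1),\qquad y_k'=\gamma_{a_k'}^{x_k,\epsilon_k}(1),\qquad\|a_k\|,\|a_k'\|\leq2,
\]
where the second path passes through $y_k$. Along a subsequence, $g_{a_k}(1)\to g$ and $g_{a_k'}(1)\to g'$. By \eqref{Eqn::Model}, $g$ and $g'$ lie in the connected open set $\{H>0\}$. Join them within this set by a curve $g\,g_b(t)$, and attach small controls to both ends of $b$. For large $k$ we obtain uniformly bounded controls $b_k$ with
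\[
g_{a_k}(1)g_{b_k}(1)=g_{a_k'}(1),\qquad H\big(g_{a_k}(1)g_{b_k}(t)\big)\gtrsim1\quad\forall t\in[0,1].
\]
Start at $x_k'$ and follow $b_k$ at scale $\epsilon_k$. By \eqref{Eqn::Model} applied to $a_k*b_k$, we have $\phi\gtrsim\omega_k$ along the way. By Lemma \ref{Lem::Taylor}, the endpoint $w_k$ satisfies $\rhoh(w_k,y_k')=o(\epsilon_k)$. Since $\tau(y_k')\geq c\epsilon_k$, \eqref{Eqn::Whitney} provides a path of size $c\epsilon_k$ from $w_k$ to $y_k'$ on which $\phi\gtrsim\omega_k$.

The resulting path $x_k\to x_k'\to w_k\to y_k'\to y_k$ has size $O(\epsilon_k)=o(k\delta_k)$. On its first and last pieces, $\phi\geq\frac12\min\{\phi(x_k),\phi(y_k)\}$. On the other two, $\phi\geq\phi(x_k)$ for large $k$. This is a contradiction.
\end{proof}

If $x_0$ is linked, Theorem \ref{Thm::Volume} gives the volume estimate, and Proposition \ref{Prop::Join} gives $\rho\lesssim\rhoh$ for interior points near $x_0$. By \eqref{Eqn::Holder}, this inequality extends to boundary points by continuity. The inequality $\rhoh\leq\rho$ always holds.

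Conversely, the volume estimate implies that $x_0$ is thick. The next lemma therefore completes the proof of Theorem \ref{Thm::Metric}.

\begin{lemma}\label{Lem::Connected}
If $\rho(x,y)\lesssim\rhoh(x,y)$ for $x,y\in\IntN$ near $x_0$, then $\{H>0\}$ is connected or empty for every tangent form $H$ at $x_0$.
\end{lemma}
\begin{proof}
Let $H=\lim P_{x_k,\delta_k}$, and let $g,g'\in\{H>0\}$. Fix $0<\beta<\min\{H(g),H(g')\}$. Replace $x_k$ by $e^{s_kZ}x_k$, where $s_k:=-\beta\,\omega(x_k,\delta_k)$. By Lemma \ref{Lem::Shift} and \eqref{Eqn::Taylor}, the new points satisfy
\begin{equation}\label{Eqn::ShiftedModel}
\phi(\gamma_a^{x_k,\delta_k}(t))/\omega(x_k,\delta_k)=H(g_a(t))-\beta+o(1),
\end{equation}
uniformly for bounded controls. Choose $a$ and $a'$ with $g_a(1)=g$ and $g_{a'}(1)=g'$. For large $k$, the points $\gamma_a^{x_k,\delta_k}(1)$ and $\gamma_{a'}^{x_k,\delta_k}(1)$ lie in $\IntN$, and their ambient distance is $\lesssim\delta_k$. By hypothesis, there are uniformly bounded controls $b_k$ which, at scale $\delta_k$, steer the first point to the second within $\N$. Pass to a subsequence with weak-$*$ limit $b$. Applying \eqref{Eqn::ShiftedModel} to $a*b_k$ gives $H(g\,g_b(t))\geq\beta$ for all $t$. So $g$ and $g'':=g\,g_b(1)$ lie in the same component of $\{H>0\}$.

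It need not be true that $g''=g'$. However, for any control $a''$, the controls $(a*b_k)*a''$ and $a'*a''$ steer $x_k$ to the same point of $\M$. By \eqref{Eqn::ShiftedModel}, $H(g''u)=H(g'u)$ for all $u\in G$. That is, $H$ is invariant under left translation by $v:=g''(g')^{-1}$. The function $s\mapsto H(\exp(s\log v)g')$ is an ordinary polynomial which is constant on the integers, so it is constant. Thus $g'$ and $g''$ are joined within a level set of $H$, and $g'$ lies in the same component as $g$.
\end{proof}

\subsection{Proof of Corollary \ref{Cor::John}}\label{Sec::John}

By compactness, a local result which holds at every boundary point holds with uniform constants on a neighborhood of $\bN$.

(i) Suppose $\IntN$ is a John domain. Given $x\in\bN$ and small $\delta$, take an interior point of $\Bh(x,\delta/4)$ and follow its path toward $x_*$ for length $\delta/4$. This gives an interior corkscrew. Interior corkscrews imply Theorem \ref{Thm::Volume} \ref{It::V3}, and hence thickness.

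Suppose every boundary point is thick, and apply Proposition \ref{Prop::Climb} with a fixed $\delta$. Since $\tau(w)\leq\rhoh(w,\bN)$, each interior point close to $\bN$ is joined to a fixed compact subset of $\IntN$ by a path which satisfies the John condition. By Chow's theorem, the points of a compact subset of the connected set $\IntN$ can be joined to a fixed $x_*$ by paths of bounded length lying in a compact subset of $\IntN$. So $\IntN$ is a John domain.

(ii) A uniform domain has interior corkscrews, by the argument in (i). It also satisfies the hypothesis of Lemma \ref{Lem::Connected}. So every boundary point is linked.

Conversely, suppose every boundary point is linked. Let $x,y\in\IntN$ and $\delta:=\rhoh(x,y)>0$. If $\delta\gtrsim1$, join $x$ and $y$ through $x_*$ using (i). If $\delta$ is small and $x$ lies outside a fixed neighborhood of $\bN$, use any path of size $2\delta$. In the remaining case, apply Proposition \ref{Prop::Climb} at scale $\delta$ to $x$ and $y$, and join the two endpoints using Proposition \ref{Prop::Join}. The total length is $\lesssim\delta$. The outer pieces satisfy the required estimate by Proposition \ref{Prop::Climb} \ref{It::C3}. On the middle piece $\phi\gtrsim\omega(x,\delta)$, so the distance to $\bN$ is $\gtrsim\delta$ by \eqref{Eqn::Deep}.

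(iii) The tangent forms of $\{\phi\leq0\}$ are the negatives of those of $\N$. Apply Theorem \ref{Thm::Volume} and \eqref{Eqn::Corkscrew} to this domain. They show that exterior corkscrews exist if and only if every tangent form of $\N$ takes a negative value. This is the case when $dH(1)\neq0$ for every $H$, which gives the last assertion.\qed

\section{Examples and sharpness}

We write $g_1,\ldots,g_r$ for the coordinates of $g\in G$ indexed by words of length one. They are part of a system of exponential coordinates on $G$. At many characteristic points, Definition \ref{Defn::Conditions} reduces to linear algebra.

\begin{proposition}\label{Prop::Hessian}
Suppose all $d_j=1$, $x_0\in\bN$ is characteristic, and the matrix $A=(W_iW_j\phi(x_0))_{i,j}$ is nonzero. If $A$ is not symmetric, then $x_0$ is flat. If $A$ is symmetric and has $p$ positive eigenvalues, counted with multiplicity, then $x_0$ is not flat, it is thick if and only if $p\geq1$, and it is linked if and only if $p\geq2$.
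\end{proposition}
\begin{proof}
If $A$ is not symmetric, then $\deg^{\bN}(x_0)=2$ and Proposition \ref{Prop::Basic} \ref{It::Two} applies. Suppose $A$ is symmetric. Since $\omega(x,\delta)\gtrsim\delta^2$, every tangent form has degree $1$ or $2$. Those of degree $1$ have half-spaces as their positivity sets. Those of degree $2$ are positive multiples of
\[
\sum_{i,j}A_{ij}g_{(i,j)}=\tfrac12\sum_{i,j}A_{ij}g_ig_j,
\]
and $\lim_{\delta\to0}P_{x_0,\delta}$ is one of these. Its differential vanishes at $1$. The positivity set of a quadratic form is empty if $p=0$, has two components if $p=1$, and is connected if $p\geq2$.
\end{proof}

\begin{proposition}\label{Prop::StepTwo}
Suppose all $d_j=1$, and let $x_0\in\M$. If the $W_j$ and $[W_i,W_j]$ span $T_{x_0}\M$, then $x_0$ is flat for every $\N$ with $x_0\in\bN$. Otherwise, there is a closed coordinate ball $\N$ with $x_0\in\bN$ for which $x_0$ is not thick.
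\end{proposition}
\begin{proof}
The first claim is Proposition \ref{Prop::Basic} \ref{It::Two}. For the second, take coordinates centered at $x_0$, and a linear function $\ell\neq0$ which annihilates all $W_j(0)$ and $[W_i,W_j](0)$. Let $\phi=\ell-R|x|^2$ in these coordinates. Then $x_0$ is characteristic, and
\[
A_{ij}=W_iW_j\ell(0)-2R\,W_i(0)\cdot W_j(0).
\]
The matrix $(W_iW_j\ell(0))$ is symmetric, and it annihilates every $v$ with $\sum v_iW_i(0)=0$. These $v$ form the kernel of the Gram matrix $(W_i(0)\cdot W_j(0))$, which is a nonzero matrix by H\"ormander's condition. So for large $R$, $A$ is nonzero and negative semidefinite. Now apply Proposition \ref{Prop::Hessian}.
\end{proof}

\begin{example}
The conditions flat, linked, and thick are all different, and flat points can have any degree. On $\R^2$ take $(\partial_x,1)$ and $(x^k\partial_y,1)$, with $k\geq1$ and $\kappa=k+1$. Let $\phi=y-f(x)$, where $f(0)=f'(0)=0$. Then $\nu\approx\delta|f'(x)|+\delta(|x|+\delta)^k$. If $f=O(|x|^{k+1})$, then \eqref{Eqn::Flat} holds, so the origin is a flat characteristic point of degree $k+1$.

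Otherwise, $f=bx^m+O(|x|^{m+1})$ with $b\neq0$ and $2\leq m\leq k$. Then $\omega\approx\delta(|x|+\delta)^{m-1}$, and the words containing $W_2$ are negligible. If $x/\delta\to s\in\R$, the limit polynomial is a positive multiple of $-b((s+g_1)^m-s^m)$, which is homogeneous only for $s=0$. If $|x|/\delta\to\infty$, the only possible limits are $\pm g_1$. Hence the origin is
\begin{itemize}
\item linked but not flat, if $m$ is odd;
\item thick but not linked, if $m$ is even and $b<0$;
\item not thick, if $m$ is even and $b>0$.
\end{itemize}
\end{example}

\begin{example}
The centers $x_k$ in the definition of a tangent form must be allowed to move. On $\R^4$ take $(\partial_x,1)$, $(\partial_z,1)$, $(\partial_u,1)$, $(\partial_y,3)$, with $\kappa=3$, and let $\phi=y-x^2z^2+(x^2+z^2)^3u$. At each fixed $p\in\bN$, the limit of $P_{p,\delta}$ as $\delta\to0$ has nonzero differential at $1$: it has degree $1$ if $(x,z)\neq0$, and it equals $g_4$ otherwise. But if $x=u=y=0$ and $\delta=z^3\to0$, then $\delta^2\partial_x^2\phi=-2z^8$, while all the other terms are $O(z^9)$. So $-g_1^2/2$ is a tangent form at the origin, and the origin is not thick.
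\end{example}

Finally, we show that doubling itself can fail as soon as the order is three.

\begin{proposition}\label{Prop::NoDoubling}
On $\R^4$, with coordinates $(x,u,y,z)$ and Lebesgue measure, take the vector fields $\partial_x$, $\partial_u$, $x^2\partial_y$, $x^2\partial_z$, each of degree $1$. Let $\N=\{y+3zu-u^3-x^2\geq0\}$. For every $\delta\in(0,1)$ there are points $p_\epsilon\in\IntN$ such that, as $\epsilon\to0$,
\[
p_\epsilon\to0\qquad\text{and}\qquad\frac{\Vol(B(p_\epsilon,4\delta))}{\Vol(B(p_\epsilon,\delta/20))}\to\infty.
\]
\end{proposition}
\begin{proof}
Let $\phi=y+3zu-u^3-x^2$. For $0<\epsilon\leq1/3$, put $p_\epsilon:=(0,\epsilon,(2-\delta)\epsilon^3,\epsilon^2)$, so that $\phi(p_\epsilon)\geq3\epsilon^3$. Consider the closed set
\[
E:=\big\{(x,u,y,z)\in\N:u\geq-\epsilon,\ |y-(2-\delta)\epsilon^3|\leq\delta\epsilon^3/4,\ |z-\epsilon^2|\leq\delta\epsilon^3/4\big\}.
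\]
On $E$ we have $y\leq2\epsilon^3$ and $0<z\leq\frac{13}{12}\epsilon^2$, and so $3zu-u^3\leq\max\{\epsilon^3,2z^{3/2}\}\leq3\epsilon^3$. Since $\phi\geq0$, it follows that $x^2\leq5\epsilon^3$ and $u\leq3\epsilon$ on $E$. Moreover, $E$ contains no point with $u=-\epsilon$, since at such a point we would have $\phi\leq\delta\epsilon^3(-1+\frac14+\frac34\epsilon)<0$.

Follow a path in $\N$ of size $\delta/20$ from $p_\epsilon$. While it is in $E$, the coordinates $y$ and $z$ change by strictly less than $5\epsilon^3\delta/20=\delta\epsilon^3/4$, and $u>-\epsilon$. So the path cannot leave $E$. Hence $\Vol(B(p_\epsilon,\delta/20))\leq\Vol(E)\to0$.

On the other hand, start at $p_\epsilon$ and move $x$ to $\epsilon^{3/2}$. Flow along $x^2\partial_y$ for time $\delta$, which makes $y=2\epsilon^3$, and move $x$ back to $0$. So far $\phi>0$. Now decrease $u$ from $\epsilon$ to $-\delta$. Along this segment,
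\[
\phi=2\epsilon^3+3\epsilon^2u-u^3=(u+\epsilon)^2(2\epsilon-u)\geq0.
\]
The whole path lies in $\N$ and has length $2\delta+\epsilon+2\epsilon^{3/2}$. Its endpoint converges to $p_*:=(0,-\delta,0,0)\in\IntN$. So for small $\epsilon$, $B(p_\epsilon,4\delta)$ contains $B(p_*,\delta)$, which has positive volume and does not depend on $\epsilon$.
\end{proof}

\begin{center}
\textit{MSC 2020: 53C17 (Primary), 51F30 and 35H20 (Secondary)}
\end{center}

\end{document}
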